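\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\def\Z{\mathbb{Z}}
\def\B{\mathcal{B}}
\def\G{\Gamma}
\def\T{\mathcal{T}}
\def\M{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cN{\mathcal{N}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\half{\tfrac12}
\newcommand{\cf}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\title[The theorems of Markov and Hurwitz]{The theorems of Markov and Hurwitz\\ at a variable point of the modular triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Markov spectrum of modular billiards at a point $z$ up to its first limit point, for all $z$ outside a small region at the corner $i$. In that region we show that the minimum need not be isolated or come from a closed geodesic. Apart from a thin strip, we show that the extremal billiards that arise in this way are Sturmian and that they never occur at a CM point.
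\end{abstract}

\maketitle

\section{Introduction}

The group $\G=\mathrm{PGL}(2,\Z)$ acts on the upper half-plane as the group generated by the reflections in the sides of
\[
\T=\{z=x+iy;\ 0\le x\le \half,\ |z|\ge1\}.
\]
Folding a geodesic $\langle\alpha,\beta\rangle$ into $\T$ produces a \emph{modular billiard} $\B$, whose orientation we ignore. It is \emph{improper} if it runs into the cusp and \emph{periodic} if it closes up. The improper billiards $\cC_0$ and $\cC_{1/2}$, which come from $\langle0,\infty\rangle$ and $\langle\half,\infty\rangle$, cover the boundary of $\T$.

Let $\lambda_\infty(\B)$ be twice the supremum of the imaginary part on $\B$. Markov \cite{Ma} (see \cite[Ch.~II]{Ca}) proved that $\lambda_\infty(\B)<3$ exactly when $\B$ comes from the geodesic joining the roots of a form
\begin{equation}\label{mform}
mX^2+(3m-2u)XY+(v-3u)Y^2 .
\end{equation}
Here $m\ge m_1\ge m_2\ge1$ solve $m^2+m_1^2+m_2^2=3mm_1m_2$, and $u,v$ are the integers with
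\[
0\le 2u\le m,\qquad m_2u\equiv\pm m_1\pmod m,\qquad u^2+1=mv.
\]
Such a \emph{Markov billiard} has $\lambda_\infty(\B)=\sqrt{9-4/m^2}$. The first value is Hurwitz's constant $\sqrt5$. For analogues at the cusps of other Fuchsian groups see \cite{Ha,Vu}.

Andersen and Duke \cite{AD} replaced the cusp by a point $z\in\T$. Writing $\delta_z(\B)$ for the hyperbolic distance from $z$ to $\B$, they defined
\[
\lambda_z(\B)=(\sinh\delta_z(\B))^{-1},\qquad \M_z=\{\lambda_z(\B);\ \B\text{ a modular billiard}\}.
\]
They found $\M_z$ up to its first limit point at the three points $\rho=e^{\pi i/3}$, $\sqrt{-2}$ and $i$. The numbers of values below that limit point are $0$, $0$ and $2$. They raised the problem for other points, and for CM points in particular.

Our first result solves this problem outside the region
\[
\cR=\{z\in\T;\ x<\tfrac14,\ |z+1|<\sqrt3\},
\]
which has less than $12\%$ of the area of $\T$. It covers the principal CM point of every discriminant other than $-4$. Put
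\begin{equation}\label{s0}
\sigma_0=\max\Big\{x,\ \half-x,\ \frac{|z|^2-(\sqrt5-2)x-\sqrt5}{3},\ \frac{|z|^2-(3-2\sqrt2)x+2-3\sqrt2}{3}\Big\}.
\end{equation}

\begin{theorem}\label{A}
Let $z\in\T\setminus\cR$. The first limit point of $\M_z$ is $y/\sigma_0$. The billiards with $\lambda_z(\B)<y/\sigma_0$ are precisely the Markov billiards for which
\[
\sigma_{m,u}=\frac{m|z|^2+(2u-m)x+v-u-2m}{\sqrt{9m^2-4}}>\sigma_0,
\]
and for these $\lambda_z(\B)=y/\sigma_{m,u}$. There are infinitely many of them if and only if one of the last two terms of \eqref{s0} attains the maximum. For all but finitely many of them, $m$ is a Fibonacci or Pell number.
\end{theorem}

At $z=2i$, for instance, the first limit point is $\frac6{11}(4+\sqrt5)$. The Markov numbers $1,2,5,13,34$ give values below it, while $29$ does not.

Call $\B$ \emph{extremal} at $z$ if $\lambda_z(\B)=\min\M_z$. Outside $\cR$ the theorem gives
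\begin{equation}\label{min}
\min\M_z=y\big/\max\big\{x,\ \half-x,\ (|z|^2-x-1)/\sqrt5\big\},
\end{equation}
so one of three fixed billiards is extremal. Inside $\cR$ no countable list suffices. For integers $d_j\ge4$ write
\[
\cf{d_1,d_2,\dots}=\cfrac1{d_1-\cfrac1{d_2-\cdots}}.
\]
For $K=(d_j)_{j\in\Z}$ let $\B_K$ be the billiard given by $\langle \cf{d_0,d_{-1},\dots},\,\cf{d_1,d_2,\dots}^{-1}\rangle$. For $0\le\theta\le1$ let $\Sigma_\theta$ be the set of sequences
\begin{equation}\label{mech}
e_j=\lfloor (j+1)\theta+\phi\rfloor-\lfloor j\theta+\phi\rfloor\qquad(j\in\Z),
\end{equation}
with $\phi$ real, together with those defined using ceilings instead. We call $\B_K$ \emph{Sturmian of slope $\theta$} if, for some $p,q\ge4$ and $e\in\Sigma_\theta$,
\begin{equation}\label{fam}
K=(\dots,q+e_0,q+e_1,\dots)\quad\text{or}\quad K=(\dots,p,q+e_0,p,q+e_1,\dots).
\end{equation}
It is periodic when $\theta$ is rational, and only then. We must set aside the strip
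\[
\cN=\{z\in\cR;\ 1.52<|z-\half|^2<1.57\},
\]
which has less than $1\%$ of the area of $\T$.

\begin{theorem}\label{Bthm}
At each $z\in\cR\setminus\cN$, either $\cC_0$, $\cC_{1/2}$ or a Sturmian billiard is extremal. At $z\in\cN$ the only further possibility is an extremal $\B_K$ with all $d_j\in\{5,6,7\}$.
\end{theorem}

Let $\cE$ be the set of $z\in\T$ at which no periodic or improper billiard is extremal. These are the points at which the analogue of Hurwitz's theorem fails.

\begin{theorem}\label{Cthm}
(i) The set $\cE\setminus\cN$ has Hausdorff dimension one and contains uncountably many points of the imaginary axis. At each of its points $\min\M_z$ is a limit point of $\M_z$ and is attained by uncountably many billiards.

(ii) The set $\cE\setminus\cN$ contains no CM point. For every CM point $z\notin\cN$ the number $(\min\M_z)^2$ is rational.

(iii) There are CM points at which the shortest extremal billiard is periodic and arbitrarily long.
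\end{theorem}

There is also a sharp bound that holds on all of $\T$.

\begin{theorem}\label{D}
For all $z\in\T$ we have $\min\M_z\le\lambda^*=\sqrt{19+4\sqrt5}$, with equality if and only if $z=\frac14(1+i\lambda^*)$.
\end{theorem}

Two problems remain open. Inside $\cR$ we treat only the minimum of the spectrum, and we do not know whether Theorem \ref{Cthm} extends to $\cN$.

Answering a question of Yoccoz, Moreira \cite{Mo} proved that the Markov spectrum of a typical function on a surface horseshoe has an isolated minimum, attained on a periodic orbit. Theorem \ref{Cthm} shows that both conclusions can fail for the distance to a point of the modular surface. Sturmian orbits are known to solve extremal problems for the doubling map \cite{BS,Bo}, and that is the model for Theorem \ref{Bthm}. Our proof of Theorem \ref{A} uses Markov's theorem and Cohn's interpretation of it by simple geodesics \cite{Co}.

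The next section collects some geometric facts, and \S\ref{markov} proves Theorem \ref{A}. In \S\ref{coding} we code the billiards that stay far from a point of $\cR$ and deduce Theorem \ref{D}. Theorem \ref{Bthm} is proved in \S\ref{bal} and \S\ref{ext}, and Theorem \ref{Cthm} in \S\ref{sturm} and \S\ref{cm}.

\section{Discs and mirrors}

Throughout we write
\[
n=|z|^2,\qquad g=\half-x,\qquad \sigma(\B)=y\sinh\delta_z(\B)=y/\lambda_z(\B).
\]
The function $\sigma$ is upper semicontinuous in the geodesic, and every billiard meets a fixed compact set. Hence extremal billiards exist.

If $Q=AX^2+BXY+CY^2$ has discriminant $1$, then
\begin{equation}\label{dist}
(A|\tau|^2+B\operatorname{Re}\tau+C)/\operatorname{Im}\tau
\end{equation}
is the hyperbolic sine of the signed distance from $\tau$ to the geodesic joining the roots of $Q$ (see \cite[\S4]{AD}). We often use two remarks. First, since $\G$ is a reflection group, a point of $\G z$ nearest to $\tau$ lies in the same copy of $\T$ as $\tau$. Second, a geodesic that misses a connected union of open discs has all their centers on one side.

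The first remark gives
\[
\sigma(\cC_0)=x,\qquad \sigma(\cC_{1/2})=\min\{g,\tfrac{n-1}2\}.
\]
The region $\cR$ is defined by $g>\max\{x,\frac{n-1}2\}$. Outside it, the larger of $\sigma(\cC_0)$ and $\sigma(\cC_{1/2})$ is $\max\{x,g\}$.

\begin{lemma}\label{vert}
If $z\notin\cR$, then $\max\{x,g\}$ is a limit point of the set of values of $\sigma$.
\end{lemma}

\begin{proof}
Take the vertical line over $h/N=1/j$ if $x\ge g$, and over $h/N=(2j-1)/(4j)$ otherwise. For large $j$ its billiard has $\sigma\le\max\{x,g\}-1/N$. Since $h^2\equiv1\pmod N$, a reflection in $\G$ exchanges the parts of the line above and below height $1/N$. The part above height $N^{-1/2}$ is within $o(1)$ of the vertical line over $0$, respectively $\half$. The part between these two heights lies in a horodisc at $0$ or $\half$ of diameter $2N^{-1/2}$, whose distance from $\G z$ tends to infinity. Hence $\sigma\to\max\{x,g\}$.
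\end{proof}

By an \emph{arc} of a proper billiard we mean a geodesic $\langle\alpha,\beta\rangle$ in its $\G$-orbit. Let $w=|\alpha-\beta|$ be its width and $c\in[0,\half]$ the distance from its center to $\Z$. At a point $\xi+iy$ with $\xi\in\pm x+\Z$, the quantity \eqref{dist} multiplied by $y$ is
\begin{equation}\label{row}
\big((\xi-\alpha)(\xi-\beta)+y^2\big)/w .
\end{equation}
Its minimum over these $\xi$ is
\[
F(w,c)=\big(y^2+(x-c)^2-\tfrac14w^2\big)/w .
\]

\begin{lemma}\label{below}
If $\sigma(\B)>\max\{x,g\}$, then $\B$ is proper and $\sigma(\B)=\inf F(w,c)$, taken over its arcs. This formula also holds for every proper $\B$ for which the infimum is positive.
\end{lemma}

\begin{proof}
Under the first hypothesis the open discs of radius $\delta_z(\B)$ about the points $\xi+iy$ form a connected chain. So the orbit contains no vertical line, and on each arc \eqref{row} has constant sign. That sign is positive, as large $\xi$ shows. Under either hypothesis, then, no absolute values are needed in computing $\sigma(\B)$.
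\end{proof}

\section{Markov billiards}\label{markov}

Let $t_1=\half(3-\sqrt5)=0.381\ldots$, $t_2=\sqrt2-1=0.414\ldots$ and $c_j=\half-t_j$. The last two terms of \eqref{s0} are $F(3,c_1)$ and $F(3,c_2)$.

\begin{proposition}\label{less3}
Let $s\ge\max\{x,g\}$ and $s>\max_jF(3,c_j)$. There is an $\varepsilon>0$ such that $\sigma(\B)>s$ implies $\lambda_\infty(\B)\le3-\varepsilon$. Every arc of such a $\B$ with $w>2.9$ has $c_2\le c\le c_1$.
\end{proposition}

\begin{proof}
By Lemma \ref{below} the billiard is proper, so it corresponds to a sequence $(k_j)_{j\in\Z}$ of positive integers \cite[\S6]{AD}. Let $p,q$ be the simple continued fractions $[0,k_{j+1},k_{j+2},\dots]$ and $[0,k_{j-1},k_{j-2},\dots]$, in either order. Then $\langle-q,k_j+p\rangle$ is an arc, and every arc of width greater than $2$ is a translate of one of these.

Put $R=y^2+s^2$, $\omega=1+s-x$ and $\omega'=1+s+x$, so that $1\le\omega\le\omega'\le\omega+1$. The statement that \eqref{row} is at least $s$ at $\xi=1+x$ can be written as
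\begin{equation}\label{prod}
(\omega+\Pi)(\omega'+q)\le R,\qquad \Pi=k_j-2+p .
\end{equation}
In the same way, the hypothesis on $s$ says that
\begin{equation}\label{diag}
(\omega+1-t)(\omega'+t)>R
\end{equation}
for $t=t_1,t_2$. By concavity \eqref{diag} holds for all $t\in[t_1,t_2]$. If $\Pi\ge\frac14$ we have $2(\omega'+q)\ge\omega+1-t$ and $2(\omega+\Pi)\ge\omega'+t$. Comparing \eqref{prod} with \eqref{diag} therefore gives the following rule.

\smallskip
$(*)$ \emph{If $t\in[t_1,t_2]$ and $\Pi\ge\frac14$, it is impossible that one of $\Pi-(1-t)$ and $q-t$ equals some $\delta>0$ while the other is at least $-\delta/2$.}
\smallskip

Take $t=0.4$. The rule excludes $k_j\ge4$. Then $p,q>\frac14$, and it excludes $k_j=3$. Now all fractions $[0,1,\dots]$ lie in $[0.577,0.733]$ and all $[0,2,\dots]$ lie in $[0.366,0.423]$. So the rule also excludes the block $1,2,1$, where $p,q\ge0.577$, and the block $2,1,2$, where $p>0.7$. Thus every maximal run of equal entries has length at least two.

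At a $2$ adjacent to a $1$, the classical identity $[0,1,1,X]+[0,2,X]=1$ lets us write
\[
p=[0,1,1,X]=1-t(X),\qquad q=t(Y),\qquad\text{where } t(X)=[0,2,X].
\]
Both tails $X$ and $Y$ begin with a complete run. We have $t(X)>t_2$ exactly when $X$ begins with a run of $2$'s of odd length, and $t(X)<t_1$ exactly when it begins with a run of $1$'s of odd length.

We claim that there are no runs of odd length. If $\psi$ is an iterate of $r\mapsto1/(k+r)$ with positive fixed point $r_0$, and $r,r'\in[0.366,0.733]$, then
\begin{equation}\label{distort}
\frac{|\psi(r')-r_0|}{|\psi(r)-r_0|}\le\frac{1.733}{1.366}\cdot\frac{|r'-r_0|}{|r-r_0|}.
\end{equation}
Take a shortest odd run of $2$'s, of length $N$, and stand at one of its ends. With $\psi$ the $(N-1)$st iterate for $k=2$, we have $q=\psi(r)>t_2$ for some $r\ge0.577$. Either $1-p\le t_2$ or, by minimality, $1-p=\psi(r')$ with $t_2<r'\le0.423$. In both cases \eqref{distort} gives $1-p-t_2\le\half(q-t_2)$, contrary to $(*)$ with $t=t_2$.

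Next take a shortest odd run of $1$'s, of length $N$, and stand at a $2$ adjacent to it. With $\psi$ the $N$th iterate for $k=1$, we have $p=\psi(r)>1-t_1$ for some $r\le0.423$. Either $q\ge t_1$, or $1-q=[0,1,1,Y]=\psi(r')$ with $0.577\le r'<1-t_1$. Now \eqref{distort} gives $t_1-q\le\half(p-1+t_1)$, contrary to $(*)$ with $t=t_1$.

It follows that $t(X),t(Y)\in[t_1,t_2]$. Since \eqref{diag} holds uniformly on this interval, \eqref{prod} forces $t(Y)\le t(X)-\varepsilon$, with $\varepsilon>0$ depending only on $z$ and $s$. The arc in question thus has
\[
w=3-t(X)+t(Y)\le3-\varepsilon,\qquad c=\half\big(1-t(X)-t(Y)\big)\in[c_2,c_1].
\]
At a $1$, or at a $2$ between two $2$'s, the width is less than $2.9$.
\end{proof}

\begin{proposition}\label{value}
If $\B$ is a Markov billiard, then $\inf F(w,c)\le\sigma_{m,u}$, with equality when $\sigma_{m,u}>0$.
\end{proposition}

\begin{proof}
The arc $S$ given by \eqref{mform} has the maximal width $w_m=\sqrt{9-4/m^2}$ and has $c=\half-u/m$. Substitution gives $F(w_m,c)=\sigma_{m,u}$. It suffices to show that every arc lies on or beneath an image of $S$ under the group generated by $\tau\mapsto\tau+1$ and $\tau\mapsto-\bar\tau$. Indeed, when $\sigma_{m,u}>0$, that image separates the arc from all the points $\xi+iy$.

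Let $\G'$ be the commutator subgroup of $\mathrm{PSL}(2,\Z)$. Its cosets are represented by integer translations, and its quotient surface is a once-punctured torus. On this torus $S$ is a simple closed geodesic \cite{Co,Ha}. The translation by $3$ induces the elliptic involution, which preserves each simple closed geodesic. So $\G'S$ consists of disjoint arcs and includes all $S+3j$. Any other member lies beneath one of these, or has both endpoints in a gap of length $3-w_m<1$ between two of them. In the second case it lies beneath an integer translate of $S$, because $w_m>2$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{A}}
For each $s>\sigma_0$, Proposition \ref{less3} and Markov's theorem show that the billiards with $\sigma(\B)>s$ are Markov billiards and are finite in number. Lemma \ref{below} and Proposition \ref{value} identify them and give their values. If neither of the last two terms of \eqref{s0} is the maximum, we may even take $s=\sigma_0$, and $\sigma_0$ is a limit point by Lemma \ref{vert}.

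The solutions with $m_2=1$ and with $m_2=2$ have $u^2-3um+m^2=-1$ and $u^2+2um-m^2=-1$, respectively. For these two families,
\[
\sigma_{m,u}=\frac{n-x-3+2(1+x)u/m}{w_m}\qquad\text{and}\qquad\sigma_{m,u}=\frac{n-x-1-(3-2x)u/m}{w_m}.
\]
In the first $u/m$ decreases to $t_1$, and in the second it increases to $t_2$. So if $\sigma_0=F(3,c_j)$, one of these sequences decreases strictly to $\sigma_0$.

Finally, for $c_2\le c\le c_1$ we have
\[
(x-c)^2\le\max_j(x-c_j)^2-(c_1-c)(c-c_2).
\]
Hence $\sigma_{m,u}>\sigma_0$ implies $u/m=t_j+O_z(m^{-2})$ for some $j$. One of the integers $u^2-3um+m^2$ and $u^2+2um-m^2$ is then bounded. It is congruent to $-1$ modulo $m$, so for large $m$ it equals $-1$. Then $(m,u,1)$ or $(m,m-2u,2)$ is a Markov triple, and $m$ is a Fibonacci or Pell number. \qed

\smallskip
Formula \eqref{min} follows, since a positive value $F(w,c)$ with $w\ge\sqrt8$ is less than $F(\sqrt5,\half)=(n-x-1)/\sqrt5$.

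\section{Billiards near $i$ and sequences}\label{coding}

Suppose now that $z\in\cR$. Put $n'=n+2g$ and $P=|z-\half|^2=n-x+\frac14$. Then
\[
\tfrac14<g\le\half,\qquad1\le n<2,\qquad\tfrac32<n'<3,\qquad P>1 .
\]
Let $\eta=2-\sqrt3=0.267\ldots$. A \emph{ray} $\xi=(d_1,d_2,\dots)$ of integers $d_j\ge4$ has value $\cf\xi\in(0,\eta]$, and $d_1-\eta\le1/\cf\xi<d_1$. The value decreases strictly in the lexicographic order. Cutting $K$ between two adjacent digits gives two rays. Their values $(a,b)$, in either order, form a \emph{pair} of $K$. For every pair, $\langle b,1/a\rangle$ is an arc of $\B_K$. Define
\[
U(a,b)=\frac{na+b-x(1+ab)}{1-ab},\qquad L(a,b)=\frac{(1-x)(1+ab)-n'a-b}{1-ab}.
\]
On $[0,\eta]^2$, $U$ increases strictly and $L$ decreases strictly in each variable. Let $U(K)$ and $L(K)$ be their infima over the pairs of $K$.

\begin{proposition}\label{code}
(i) If $\min\{U(K),L(K)\}$ is positive, it equals $\sigma(\B_K)$.

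(ii) If $\sigma(\B)>\max\{x,\frac{n-1}2,\frac g{\sqrt2}\}$, then $\B=\B_K$ for some $K$, and each digit $d$ of $K$ satisfies
\begin{equation}\label{digit}
\sigma(\B)\le\frac{g(d-1)}{\sqrt{(d-1)^2+4P}}.
\end{equation}
\end{proposition}

\begin{proof}
Let $Q$ be a form of discriminant $1$ for the geodesic. As in Conway's topograph \cite{Con}, label the vertices of the Farey tessellation by the values of $Q$ on primitive vectors. In a triangle labelled $A,C,D$, the values of $y$ times \eqref{dist} at the six images of $z$ are
\[
\Phi(A,C,D)=(n-x)A+(1-x)C+xD
\]
and its permutations. Note that $n-x\ge1-x\ge x$. For the geodesic $\langle b,1/a\rangle$, the labels of $\infty,0,1$ are
\[
A=\frac a{1-ab},\qquad C=\frac b{1-ab},\qquad D=-\frac{(1-a)(1-b)}{1-ab}.
\]
Then $\Phi(A,C,D)=U(a,b)$ is the value at $x+iy$, and $\Phi(A,D,C)=-L(a,b)$ is the value at $1-x+iy$.

(i) Only triangles crossed by the geodesic matter. Each is equivalent to a triangle $(j,j+1,\infty)$ crossed by an arc $\langle b,1/a\rangle$, where $0\le j<d=\lceil1/a\rceil$. For $j=0$, four of the six values are $U$ and $-L$ at $(a,b)$ and $(b,a)$. The other two can be ignored, since $\Phi(D,A,C)\le\Phi(A,D,C)<0$, and likewise with $A,C$ exchanged. The triangle $j=d-1$ plays the same role for the next cut. For the remaining $j$ only $\infty$ has a positive label, so the largest value occurs at $j+x+iy$ or $j+1-x+iy$. These points lie between $1-x+iy$ and $d-1+x+iy$. By the convexity of \eqref{row}, that value is at most $-L(K)$.

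(ii) Let $s=\sigma(\B)$ and $\nu=s/g$. The discs of radius $\delta_z(\B)$ about $z,-\bar z,1/\bar z,-1/z$ have connected union. So at each Farey edge the four corresponding values have a common sign. Adding them shows that it is the sign of the sum of the labels of the edge. Both signs occur, so some triangle has edges of both signs. Replacing $Q$ by $-Q$ if necessary, we may suppose that it has just one positive edge. Let $A,C$ be the labels of that edge and $D$ the third label. Then
\[
\Phi(A,C,D),\ \Phi(C,A,D)\ge s,\qquad \Phi(A,D,C),\ \Phi(C,D,A)\le-s .
\]
Subtraction gives $C-D\ge\nu$ and $A-D\ge\nu$. If $C\le0$, then $D\le-\nu$, and $\Phi(C,A,D)\ge s$ gives $A\ge\nu/2$. The discriminant would then be
\[
(A+C-D)^2-4AC\ge\tfrac94\nu^2>1.
\]
Hence $C>0$, and similarly $A>0$. Also $D<0$, since $A+D<0$. Moving the triangle to $(\infty,0,1)$, we see that the geodesic is $\langle b,1/a\rangle$ with $0<a,b<1$.

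The edge $\langle1,\infty\rangle$ is negative. Let $d\ge2$ be least with $\langle d,\infty\rangle$ positive. The edge $\langle d-1,d\rangle$ is negative, for otherwise the last argument applied to $-Q$ would give $A<0$. Thus $(d,\infty,d-1)$ is a triangle of the same kind, with parameters $a_+=d-1/a$ and $b_+=1/(d-b)$. Continuing in both directions produces a sequence $K$.

Let $w=1/a-b=1/A$. The differences $Q(0,1)-Q(1,1)$ and $Q(d,1)-Q(d-1,1)$ are each at least $\nu$ and have sum $2(d-1)/w$. Moreover \eqref{row} is at most $-s$ at $1-x$ and at $d-1+x$, and one of these is at distance at least $\frac{d-1}2-g$ from the center of the arc. With $w_0^2=(d-1)^2+4P$, these two facts give
\[
s\le\frac{g(d-1)}w,\qquad s\le\frac{g(d-1)+\frac14(w^2-w_0^2)}w .
\]
The first bound decreases in $w$, the second increases, and they agree at $w_0$. This proves \eqref{digit}. As $P>1$ and $\nu>1/\sqrt2$, all digits are at least $4$, and $\B=\B_K$.
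\end{proof}

For $4\le p\le q$ and $\Delta=pq(pq-4)$, direct computation gives
\begin{equation}\label{cyc}
U(\overline{p,q})=\frac{np+q-pqx}{\sqrt\Delta},\qquad L(\overline{p,q})=\frac{pq-p-q-nq-q(p-2)x}{\sqrt\Delta},
\end{equation}
and hence
\begin{equation}\label{diff}
\sqrt\Delta\,\big(U(\overline{p,q})-L(\overline{p,q})\big)=n(p+q)-pq+p+2q-2qx .
\end{equation}

\begin{lemma}\label{start}
For $z\in\cR$ some billiard has $\sigma(\B)>g/\sqrt2$.
\end{lemma}

\begin{proof}
If $\cC_0$ and $\cC_{1/2}$ both fail, then $2x\le\sqrt2g$ and $n-1\le\sqrt2g$. So $g>0.29$, and $\mu=2n-2x+3$ satisfies $5-\frac32g<\mu<6+2g$. By \eqref{cyc}, a constant sequence has
\[
\min\{U(\overline d),L(\overline d)\}=\big((d-1)g-\half|\mu-d|\big)/\sqrt{d^2-4}.
\]
This exceeds $g/\sqrt2$ if $d=5$ and $|\mu-5|<\frac32g$, or if $d=6$ and $|\mu-6|<2g$. Since $\frac72g>1$, one of these holds.
\end{proof}

\subsubsection*{Proof of Theorem \ref{D}}
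Let $z\in\T$ and $\kappa=1/\lambda^*=0.18917\ldots$, and suppose that $\sigma(\B)\le\kappa y$ for every $\B$. In particular $x\le\kappa y$.

If $g>\kappa y$, then $n\le1+2\kappa y$ and $z\in\cR$. On the set where $0\le x\le\kappa y$ and $n\le1+2\kappa y$, the function $18x+7.555y$ is largest at the corner $(0.2236\ldots,1.1820\ldots)$. There it is less than $12.96$. By \eqref{cyc},
\begin{align*}
\sqrt{780}\,\big(L(\overline{5,6})-\kappa y\big)&\ge13-18x-7.555y>0,\\
\sqrt{780}\,\big(U(\overline{5,6})-\kappa y\big)&\ge5.178y^2-10.96y+6>0 .
\end{align*}
In the second line we used that the left side decreases in $x$ and put $x=\kappa y$. This contradicts Proposition \ref{code}(i).

So $h=\max\{x,g\}\le\kappa y$. The Markov billiard with $m=1$ now gives
\[
0\ge y^2+g^2-\tfrac54-\sqrt5\,\kappa y\ge(\lambda^*h)^2-\sqrt5\,h+(\half-h)^2-\tfrac54 .
\]
The right side vanishes at $h=\frac14$ and increases on $[\frac14,\half]$. Hence $z=\frac14(1+i\lambda^*)$, and at this point \eqref{min} gives $\min\M_z=\lambda^*$. \qed

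\section{Balanced sequences}\label{bal}

In this section and the next, $z\in\cR$ is a point at which neither $\cC_0$ nor $\cC_{1/2}$ is extremal, and $s$ is the maximum of $\sigma$. By Lemma \ref{start} and Proposition \ref{code}, the extremal billiards are the $\B_K$ with $U(K),L(K)\ge s$. Put
\[
t=s-x\in(0,\half),\qquad T=1+t,\qquad R=y^2+s^2.
\]
The inequalities $U(a,b)\ge s$ and $L(a,b)\ge s$ factor as
\begin{align}
(1+ta)(n+tb)&\ge R,\tag{U}\\
(1-Ta)(n'-Tb)&\ge R.\tag{L}
\end{align}
By maximality, \emph{no periodic sequence satisfies both of these strictly at all its pairs.}

Call a function $\alpha$ on rays \emph{regular} if it is strictly monotone in the lexicographic order and
\[
|\alpha(\xi)-\alpha(\zeta)|<|\alpha(\xi')-\alpha(\zeta)|
\]
whenever $\xi$ shares a longer initial segment with $\zeta$ than $\xi'$ does. A \emph{condition} requires that $\alpha(\xi)+\beta(\xi')\le0$ for the two rays at every cut, in either order. Here $\alpha$ and $\beta$ are regular, and are both increasing or both decreasing. We use these terms for the alphabet $\{0,1\}$ as well.

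\begin{lemma}\label{reg}
After taking logarithms, (U) is an increasing condition and (L) is a decreasing one.
\end{lemma}

\begin{proof}
Put $X=1/\cf\xi$. Up to sign and an additive constant, each of the four functions involved is $\log\frac{X-r}{X-r'}$ with distinct $r,r'\le\frac32$. This form is preserved by substituting $X=d-1/X'$ with $d\ge4$. So we may assume that $\xi$ and $\zeta$ begin with $d$ and that $\xi'$ does not.

The absolute value of the derivative decreases in $X$. On $[d-\eta,d+1-\eta]$ the ratio of its least to its greatest value is at least
\[
\Big(\frac{5/2-\eta}{7/2-\eta}\Big)^2>0.47>\frac\eta{1-\eta}.
\]
Hence the variation on $[d-\eta,d]$ is less than that on either adjacent interval of length $1-\eta$. The points for $\xi$ and $\zeta$ lie in $[d-\eta,d]$, and the point for $\xi'$ lies beyond one of the adjacent intervals.
\end{proof}

\begin{lemma}\label{three}
Suppose that a sequence contains the block $q,p,q'$ or its reversal, where $q<q'$. Then $\overline{p,q}$ strictly satisfies every increasing condition that the sequence satisfies, and $\overline{p,q'}$ strictly satisfies every decreasing one.
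\end{lemma}

\begin{proof}
Let $\xi=(q,\dots)$ and $\xi'=(q',\dots)$ be the rays leaving this digit $p$, and let $\zeta=(q,p,q,p,\dots)$. For an increasing condition, regularity gives
\[
2\alpha(p\zeta)<\alpha(p\xi)+\alpha(p\xi'),\qquad2\beta(\zeta)<\beta(\xi')+\beta(\xi).
\]
The right sides add up to at most $0$, by the condition at the two cuts next to $p$. The same holds with $\alpha$ and $\beta$ exchanged. Every cut of $\overline{p,q}$ has the rays $p\zeta$ and $\zeta$, so the first claim follows. The second is symmetric.
\end{proof}

A binary sequence is \emph{balanced} if it does not contain both $0W0$ and $1W1$ for any word $W$.

\begin{proposition}\label{binary}
If an unbalanced binary sequence satisfies a finite set of conditions, then some periodic binary sequence satisfies them all strictly.
\end{proposition}

\begin{proof}
We use induction on the length of $W$. If $00$ and $11$ both occur, then so do $001$ and $011$, up to reversal. By Lemma \ref{three}, $\overline{0,1}$ satisfies all the conditions strictly.

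Otherwise we may assume by symmetry that $11$ does not occur. The sequence is then $\Psi(e)$, where $\Psi$ is the substitution $0\mapsto0$, $1\mapsto10$. We have $W=0\Psi(W')$ with $W'$ shorter than $W$, and $e$ contains $0W'0$ and $1W'1$.

For any binary sequence $f$, each cut of $\Psi(f)$ is next to a $0$. The rays leaving that $0$ are $\Psi\xi$ and $\Psi\xi'$, where $\xi,\xi'$ are the rays at a cut of $f$. So a condition $(\alpha,\beta)$ on $\Psi(f)$ is equivalent to the two requirements
\[
\alpha(0\Psi\xi)+\beta(\Psi\xi')\le0,\qquad\alpha(\Psi\xi)+\beta(0\Psi\xi')\le0
\]
on $f$, and the same is true for strict inequalities. These are again conditions, because $\Psi$ preserves order and takes longest common initial segments to longest common initial segments. Now apply the inductive hypothesis to $e$.
\end{proof}

We need some standard facts about balanced sequences (see \cite{MH} and \cite[Ch.~2]{Lo}). Write $|V|$ for the length of a word and $|V|_1$ for its number of $1$'s.
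\begin{itemize}
\item[(S1)] A balanced sequence has a frequency $\theta$ of $1$'s, and the closure of its set of shifts contains $\Sigma_\theta$. The set $\Sigma_\theta$ is compact and minimal under the shift, and it is uncountable if $\theta$ is irrational.
\item[(S2)] A word occurs in $\Sigma_\theta$ if and only if $\big||V|_1-\theta|V|\big|<1$ for each of its blocks $V$.
\item[(S3)] Altogether $O(N^3)$ words of length $N$ occur in balanced sequences.
\end{itemize}

\section{Extremal sequences}\label{ext}

Let $\B_K$ be extremal. Call $\{p,q\}$ a \emph{link} of $K$ if $p$ and $q$ occur in adjacent places.

\begin{proposition}\label{links}
Either the links of $K$ are among $\{p,q\}$ and $\{p,q+1\}$ for some $p,q$, or $z\in\cN$ and they are $\{5,6\},\{5,7\},\{6,6\}$.
\end{proposition}

This implies Theorem \ref{Bthm}. Indeed, in the first case $K$ has one of the forms \eqref{fam} for some binary sequence $e$. As in the last proof, (U) and (L) amount to finitely many conditions on $e$. By Proposition \ref{binary} and the maximality of $s$, the sequence $e$ is balanced. By (S1) a Sturmian billiard is then extremal.

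We prove Proposition \ref{links} with the help of two lemmas. Say that $\{p,q\}$ is \emph{low} if $\overline{p,q}$ satisfies (U) strictly, and \emph{high} if it satisfies (L) strictly. It cannot be both. For a pair with $a\ge b$, it is enough to check (L) at $(a,b)$ and (U) at $(b,a)$, since $n,n'\ge1$. Also (U) gives
\[
a(n+tb)+b\ge s+x\ge1/\sqrt8,
\]
so $a>1/25$. Thus no digit of $K$ exceeds $25$.

\begin{lemma}\label{nbrs}
For each $p$, the digits adjacent to an occurrence of $p$ in $K$ differ by at most one.
\end{lemma}

\begin{proof}
Let $q_-$ and $q_+$ be the least and greatest of them, and suppose that $q_+\ge q_-+2$. Let $c_-$ and $c_+$ be the supremum and infimum of the values of the rays leaving an occurrence of $p$. Put $c_q=\cf{q,p,q,p,\dots}$ and $h(c)=1/(p-c)$. By monotonicity, (U) holds at $(h(c_-),c_+)$ and (L) holds at $(h(c_+),c_-)$, each in both orders. The pairs of $\overline{p,q}$ are $(h(c_q),c_q)$ and its reversal.

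We have $0<h'\le\eta^2<0.072$. At any two points of $[0,\eta]$, the logarithmic derivatives of the two factors in (U) are within a factor $2.14$ of each other. For (L) they are within a factor $5.02$. Since $2.14\eta^2<\frac15$ and $5.02\eta^2<\half$, the set $\{p,q\}$ is both low and high if $q_-<q<q_+$ and
\[
\half\le\varrho_q\le5,\qquad\text{where }\varrho_q=\frac{c_--c_q}{c_q-c_+}.
\]

The points $c_q$ with $q_-<q<q_+$ divide $[c_+,c_-]$ into at least two gaps, which we list from the top. If $X_0<X_1<X_2$ are the reciprocals of three consecutive endpoints, the ratio of one gap to the next is
\[
\frac{X_1-X_0}{X_2-X_1}\cdot\frac{X_2}{X_0}\in\Big[\frac{1-\eta}{1+\eta},\ \frac{1+\eta}{1-\eta}\cdot\frac6{4-\eta}\Big]\subset[\half,3].
\]
So $\varrho_{q_+-1}\ge\half$. Take the least $q$ with $\varrho_q\ge\half$. If $q=q_-+1$, then $\varrho_q\le3$. Otherwise $c_{q-1}-c_q\le3(c_q-c_+)$ and $\varrho_{q-1}<\half$, so $\varrho_q\le3+4\varrho_{q-1}<5$. Either case is a contradiction.
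\end{proof}

\begin{lemma}\label{even}
If $\{p,q\}$ is a link and $q\ge p+2$, then $\{p+1,q-1\}$ is high.
\end{lemma}

\begin{proof}
By monotonicity (L) holds at $(a,b)=(1/p,1/q)$. A ray with all digits at least $5$ has value less than $0.21$. So the pair $a'\ge b'$ of $\overline{p+1,q-1}$ satisfies
\[
a-a'\ge\frac{0.79}{p(p+0.79)},\qquad b'-b\le\frac{1.21}{(p+2)(p+0.79)}.
\]
As $p\le25$, this gives $\frac32(a-a')>b'-b$. Passing from $(a,b)$ to $(a',b')$ changes the left side of (L) by
\[
T\big((a-a')(n'-Tb')-(b'-b)(1-Ta)\big).
\]
This is positive, because $n'-Tb'\ge\frac32(1-Ta)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{links}]
We may assume that there is more than one link. By Lemma \ref{nbrs}, wherever two consecutive links differ they are $\{p,q\}$ and $\{p,q+1\}$. By Lemma \ref{three} the first is low and the second is high. So along $K$ low and high links alternate at each change. If there were two different low links, there would be two of the form $\{p,q\}$ and $\{p+1,q-1\}$ with $q\ge p+2$. This is excluded by Lemma \ref{even}.

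There is thus a single low link $\{p,q\}$, with $p\le q$, and the high links are among $\{p,q+1\}$ and $\{p+1,q\}$. We are done unless $p<q$ and both occur. If $q\ge p+2$, the only neighbor of $p+1$ is $q$. Both rays at a cut between $p+1$ and $q$ then exceed the corresponding rays of $\overline{p+1,q-1}$. This makes $\{p+1,q-1\}$ low, contrary to Lemma \ref{even}.

So $q=p+1$. Since $\{p,p+1\}$ is low, \eqref{diff} gives $(2p+1)n>p^2-2p-2$. As $n<2$, we have $p\le6$. Passing from $(a,b)$ to $(a',b')$ changes the left side of (U) by $t$ times
\begin{equation}\label{change}
(a'-a)(n+tb)+(b'-b)(1+ta').
\end{equation}

Let $p=4$. Since $\{5,5\}$ is high, \eqref{diff} gives $n<1+x<\frac54$. Since it is a link, (U) holds at $a=b=0.2114$. The pair of $\overline{4,6}$ exceeds $(a',b')=(0.174,0.26)$ in each coordinate. Here \eqref{change} is at least
\[
0.0486(1+0.174t)-0.0374(1.25+0.2114t)>0 .
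\]
So $\{4,6\}$ is low, a contradiction.

Let $p=6$, so that $n>\frac{22}{13}$. All digits are at least $6$, so the link $\{6,8\}$ shows that (U) holds at $(a,b)=(0.128,0.172)$. The pair of $\overline7$ exceeds $a'=b'=0.1458$. Now \eqref{change} is at least $0.0178\cdot1.69-0.0262\cdot1.08>0$. So $\{7,7\}$ is low, again a contradiction.

Finally let $p=5$. The link $\{6,6\}$ gives $s\le U(0.173,0.173)$, and the link $\{5,6\}$ gives $s\le L(\frac7{34},\frac6{35})$. On the other hand $s\ge L(\overline{5,6})$ and $s\ge U(\overline6)$. Hence
\begin{align*}
0.6803-0.2149n-0.645x&\le0.1784(n+1)-1.06x,\\
0.1767(n+1)-1.061x&\le0.6821-0.2134n-0.646x .
\end{align*}
These give $1.276+x\le n\le1.296+1.07x$. Since $x<\frac14$, we get $1.52<P<1.57$, that is, $z\in\cN$.
\end{proof}

\section{Sturmian billiards}\label{sturm}

Fix one of the families \eqref{fam} and a point $z\in\cR$. By (S1) the numbers $U(K)$ and $L(K)$ depend only on the slope. We denote them by $U(\theta)$ and $L(\theta)$. Each is attained at a cut of some element of $\Sigma_\theta$.

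\begin{lemma}\label{mono}
The function $U(\theta)$ decreases strictly and $L(\theta)$ increases strictly. Both are continuous at irrational $\theta$.
\end{lemma}

\begin{proof}
Place a given cut between $e_{-1}$ and $e_0$ in \eqref{mech}, and keep $\phi$ fixed. Increasing $\theta$ makes both rays lexicographically larger, and decreasing it makes both smaller. This gives the monotonicity. For irrational $\theta$, (S2) shows that the words of any given length in $\Sigma_{\theta'}$ are those of $\Sigma_\theta$ when $\theta'$ is near $\theta$. This gives the continuity.
\end{proof}

\begin{proposition}\label{every}
Let $0\le x\le\frac1{10}$ and $0<\theta<\half$. There is a point $z=x+iy\in\cR\setminus\cN$ at which $U(\theta)=L(\theta)$ for the family $(5+e_j)$. At this point every extremal billiard is $\B_K$ with $K=(5+e_j)$, where $e$ is balanced of frequency $\theta$.
\end{proposition}

\begin{proof}
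Let $n$ run from $1+x$ to $(13+12x)/11$. These points lie in $\cR$ and have $\frac54\le P<1.45$. By \eqref{diff}, $U(0)=L(0)$ at the first endpoint and $U(\half)=L(\half)$ at the second. By Lemma \ref{mono}, $U(\theta)-L(\theta)$ changes sign in between, so it vanishes somewhere.

Let $s$ be the maximum of $\sigma$ at that point. Then $s\ge L(0)$ and $s\ge U(\half)$. Adding the corresponding formulas \eqref{cyc} eliminates $n$ and gives $(\sqrt{525}+\sqrt{780})s\ge21-45x$. Hence
\begin{equation}\label{lower}
s\ge0.413-0.886x>0.81g .
\end{equation}
So Proposition \ref{code}(ii) applies to any extremal billiard. Since $3/\sqrt{14}<0.81$, the bound \eqref{digit} excludes the digit $4$. All rays then have value less than $0.209$. A digit $\ge7$ would give
\[
s\le U(0.1473,0.209)\le0.152n+0.216-x\le0.396-0.834x,
\]
contrary to \eqref{lower}. Thus $K=(5+e_j)$, and $e$ is balanced by Proposition \ref{binary}. If its frequency is $\theta'$, then (S1) gives $U(\theta'),L(\theta')\ge s\ge U(\theta)=L(\theta)$. By Lemma \ref{mono}, $\theta'=\theta$.
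\end{proof}

\subsubsection*{Proof of Theorem \ref{Cthm}(i) and (iii)}
Irrational slopes in Proposition \ref{every} give uncountably many points of $\cE\setminus\cN$ above each $x\in[0,\frac1{10}]$. In particular this set has dimension at least one.

Conversely, let $z\in\cE\setminus\cN$. By \eqref{min} and Theorem \ref{Bthm}, $z\in\cR$ and a Sturmian billiard of irrational slope $\theta$ is extremal. So are the uncountably many others of that family and slope. Lemma \ref{mono} forces
\begin{equation}\label{tie}
U(\theta)=L(\theta),
\end{equation}
since otherwise a nearby slope would do better. It also shows that nearby slopes give values of $\lambda_z$ that tend to $\min\M_z$ and differ from it.

By \eqref{tie}, the point $(x,n)$ lies on a line $U(a,b)=L(a',b')$, where $a,b,a',b'$ are values of Sturmian rays. For a fixed family the coefficient of $n$ in this equation is bounded away from zero. By (S3), for each $N$ all these lines lie in $O(N^{12})$ strips of width $O(9^{-N})$. So $\cE\setminus\cN$ has dimension at most one. This proves (i).

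For (iii) take $x=0$ and $\theta$ rational in Proposition \ref{every}. A periodic billiard comes from an integral form, so \eqref{tie} is a nontrivial linear equation for $n$ with integer coefficients. Thus $z$ is a CM point. The period of any periodic extremal sequence is a multiple of the denominator of $\theta$, which may be as large as we like. \qed

\smallskip
For example, $\theta=\frac13$ gives $z=i\sqrt{59/53}$, where the sequence $\overline{5,5,6}$ is extremal.

\section{CM points}\label{cm}

It remains to prove Theorem \ref{Cthm}(ii). A point $z$ is a CM point exactly when $x$ and $n$ are rational. In that case $\lambda_z(\B)^2$ is rational, when finite, for $\cC_0$, $\cC_{1/2}$ and every periodic $\B$. In view of \eqref{tie}, the following Liouville-type statement completes the proof.

\begin{proposition}
If $z\in\cR$ is a CM point and $\theta$ is irrational, then $U(\theta)\ne L(\theta)$ in each of the families \eqref{fam}.
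\end{proposition}

\begin{proof}
Implied constants may depend on $z$ and on the family. A binary word $W$ stands for a string of digits $d$. Let $\|W\|$ be the upper left entry of the product of the matrices $\left(\begin{smallmatrix}d&-1\\1&0\end{smallmatrix}\right)$ over that string. Since the digits are bounded and at least $4$, the usual continuant identities give
\[
\|VW\|\asymp\|V\|\,\|W\|,\qquad3^{|W|}\le\|W\|\le e^{O(|W|)}.
\]
Reversing $W$ changes $\|W\|$ by a bounded factor. Two rays beginning with $W$ have values differing by $O(\|W\|^{-2})$.

Let $r_0=0$, and let $r_{k+1}$ be the fraction of least denominator in $(r_k,\theta)$. Write $r_k=h_k/N_k$. Consecutive $r_k$ are Farey neighbors, so $(h_{k+1}-h_k)/(N_{k+1}-N_k)\to\theta$. Hence $N_{k+1}-N_k\to\infty$. Applying (S2) to the fractions $(|V|_1\pm1)/|V|$ gives two facts.
\begin{itemize}
\item[(a)] Every word of $\Sigma_{r_k}$ of length less than $N_{k+1}$ occurs in $\Sigma_\theta$.
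\item[(b)] A word of $\Sigma_\theta$ of length less than $\min\{2N_k,N_{k+1}\}$ occurs in $\Sigma_{r_k}$ unless it has a block $V$ with $|V|=N_k$ and $|V|_1=h_k+1$.
\end{itemize}

Let $\tau_k$ be the trace of the matrix product over a period of $\Sigma_{r_k}$. By (b), every word $W$ of length $N_k-1$ in $\Sigma_\theta$ or $\Sigma_{r_k}$ has $\|W\|\asymp\tau_k$. In particular $\tau_{k+1}/\tau_k\to\infty$. The billiard of slope $r_k$ comes from an integral form of discriminant $\tau_k^2-4$. So by \eqref{dist}, $U(r_k)$ and $L(r_k)$ are integer multiples of $1/(M\sqrt{\tau_k^2-4})$, where $M$ is a common denominator of $x$ and $n$.

Suppose that $U(\theta)=L(\theta)$. Then $U(r_k)>L(r_k)$ by Lemma \ref{mono}, and therefore
\begin{equation}\label{liou}
U(r_k)-L(r_k)\ge\frac1{M\tau_k}.
\end{equation}

Fix a large number $H$. The \emph{$k$-window} at a cut of a binary sequence is formed by taking on each side the shortest word $W$ with $\|W\|^2\ge H\tau_k$. It determines the values of $U$ and $L$ attached to the cut up to $O(1/(H\tau_k))$, with a constant independent of $H$. In $\Sigma_\theta$ or $\Sigma_{r_k}$ a $k$-window has norm $\asymp H\tau_k$, and so has length at most $N_k+O_H(1)$.

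For large $k$, (a) applies to the window at a cut where $L(r_k)$ is attained. Thus
\begin{equation}\label{Lapp}
L(\theta)\le L(r_k)+O(1/(H\tau_k)).
\end{equation}
Now fix a cut where $U(\theta)$ is attained, and let $W_k$ be its $k$-window. We claim that for large $k$ either $W_k$ occurs in $\Sigma_{r_k}$ or $W_{k+1}$ occurs in $\Sigma_{r_{k+1}}$.

If not, (b) supplies blocks $V_k$ of $W_k$ and $V_{k+1}$ of $W_{k+1}$. The block $V_{k+1}$ omits only $O_H(1)$ letters of $W_{k+1}$. But $W_{k+1}$ extends $W_k$ on each side by a number of letters that tends to infinity. So $V_{k+1}=V'V_kV''$ with $V'$ and $V''$ nonempty. The words $V'V_k$ and $V_kV''$ together have $N_k+N_{k+1}$ letters, of which $h_k+h_{k+1}+2$ are $1$'s. One of these two words, say $V$, therefore satisfies
\[
r_k<\frac{h_k+h_{k+1}}{N_k+N_{k+1}}\le\frac{|V|_1-1}{|V|}<\theta,
\]
the last step by (S2). Since $|V|<N_{k+1}$, this contradicts the choice of $r_{k+1}$ and proves the claim.

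Consequently $U(r_k)\le U(\theta)+O(1/(H\tau_k))$ for infinitely many $k$. Together with \eqref{Lapp}, this gives $U(r_k)-L(r_k)\ll1/(H\tau_k)$ for those $k$. If $H$ is large enough, this contradicts \eqref{liou}.
\end{proof}

\end{document}
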